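\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mes}{\operatorname{mes}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal large deviation estimates for quasi-periodic Schr\"odinger cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
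\maketitle

\begin{abstract}
We find the optimal exponential rate in the large deviation theorem for analytic one-frequency Schr\"odinger cocycles. Let $\kappa$ be the acceleration and $\beta$ the exponential rate of rational approximation of the frequency. At every spectral energy with Lyapunov exponent $L>0$, deviations of size $t\in(0,L)$ have a rate between $(\frac{t}{2\kappa}-\beta)_+$ and $(t-\beta)_+$. The first value is attained for every irrational frequency and every $\kappa$. The second is attained at almost every energy of acceleration one, with respect to the density of states.
\end{abstract}

\section{Introduction and the Main Results}
We are concerned with the operators
\begin{equation}
(H(x)\varphi)(n)=\varphi(n-1)+\varphi(n+1)+v(x+n\omega)\varphi(n)
\end{equation}
on $\ell^2(\Z)$. The phase $x$ ranges over $\T=\R/\Z$, and $\omega$ is a fixed irrational number. The function $v:\T\to\R$ has a bounded holomorphic extension to a strip $|\Im z|<\rho$. We write $\Sigma$ for the spectrum and $\cN$ for the integrated density of states. For $E\in\R$, solutions of $H(x)\varphi=E\varphi$ are propagated by
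\[
M_n(E;x)=A(E;x+n\omega)\cdots A(E;x+\omega),\qquad
A(E;x)=\begin{pmatrix}E-v(x)&-1\\1&0\end{pmatrix}.
\]
Put $u_n(E;x)=\frac1n\log\|M_n(E;x)\|$ and $L_n(E)=\int_\T u_n(E;x)\,dx$. The limit $L(E)$ of $L_n(E)$ is the \emph{Lyapunov exponent}. A \emph{large deviation theorem} (LDT) bounds the measure of
\[
\cB_n(E,t)=\{x\in\T:\ |u_n(E;x)-L_n(E)|>t\}.
\]
The best exponential rate that such a theorem can have is
\begin{equation}
I(E,t)=\liminf_{n\to\infty}\Big(-\frac1n\log\mes\cB_n(E,t)\Big)\in[0,\infty].
\end{equation}
For $t>L(E)$ the sets $\cB_n(E,t)$ are eventually empty, so we are interested in $0<t<L(E)$.

Two parameters govern $I$. The first is arithmetic. Let $1=q_0<q_1<\cdots$ be the distinct continued fraction denominators of $\omega$, and let $\|z\|_\T=\operatorname{dist}(z,\Z)$ for $z\in\C$. Define
\begin{equation}
\beta=\limsup_{k\to\infty}\frac{\log q_{k+1}}{q_k},\qquad
\beta_n=\frac1{q_k}\log\frac{q_{k+1}}{n}\quad\text{for } q_k\le n<q_{k+1},
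\end{equation}
so that $\limsup\beta_n=\beta$. The second is Avila's \emph{acceleration} \cite{A}. If $L(E,y)$ denotes the Lyapunov exponent of $A(E;\cdot+iy)$, then
\[
\kappa(E)=\lim_{y\downarrow0}\frac{L(E,y)-L(E)}{2\pi y}.
\]
This is a nonnegative integer, and it is positive when $E\in\Sigma$ and $L(E)>0$.

The first LDTs for these cocycles are due to Bourgain and Goldstein \cite{BG} and Goldstein and Schlag \cite{GS1}, who treated Diophantine frequencies; see also \cite{B}. You and Zhang \cite{YZ} allowed small positive $\beta$. Han and Zhang \cite[Theorem 1.1]{HZ} proved that $\beta<c(v,\rho)L$ implies
\begin{equation}\label{eq:HZ}
I(E,L/20)\ge\tilde c(v,\rho)\max(L,L^2),\qquad L=L(E),
\end{equation}
with uniformity in $E$. Han \cite{Ha} obtained further estimates at particular Liouville scales. The strongest general result we know is that of Han and Schlag \cite[Section 3]{HS2}: for small $\delta>0$,
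\begin{equation}\label{eq:HS}
I\big(E,\,2\kappa(E)\beta+C_{\omega,v}\delta\big)\ge\delta^4 .
\end{equation}
These estimates do not identify the true rate, and they do not show whether the threshold $2\kappa\beta$ is needed. We answer both questions. Our first theorem assumes nothing about the arithmetic of $\omega$ or the size of $L$.

\begin{thm}\label{thm:upper}
Let $\mathcal E\subset\R$ be compact, and let $\kappa>0$ be a number with $\kappa(E)\le\kappa$ on $\mathcal E$. For every $\eps>0$ there is $n_0$ such that, for all $n\ge n_0$, $E\in\mathcal E$ and $t>0$,
\begin{equation}\label{eq:main}
\mes\cB_n(E,t)\le\exp\Big(-n\Big(\frac{t}{2\kappa}-\beta_n-\eps\Big)\Big).
\end{equation}
\end{thm}

\begin{rmk}
The bound has content even when $\beta=\infty$, since $\beta_n\le(\log q_k)/q_k$ whenever $\max(q_k,q_{k+1}/q_k)\le n<q_{k+1}$.
\end{rmk}

There is also an obstruction, which is present for every potential.

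\begin{thm}\label{thm:lower}
Let $E\in\Sigma$ and $0<t<L(E)$. Then
\begin{equation}\label{eq:two}
\Big(\frac{t}{2\kappa(E)}-\beta\Big)_+\le I(E,t)\le(t-\beta)_+ .
\end{equation}
\end{thm}

Neither inequality can be improved. If $\beta=\infty$, both are equalities. For the remaining frequencies we have the next two results.

\begin{thm}\label{thm:sharp}
Let $\beta<\infty$ and let $\kappa\ge1$ be an integer. For every large $\lambda$ there is a real trigonometric polynomial $f(x)=\sin^{2\kappa}\pi x+O(1/\lambda)$ of degree $\kappa$ such that, for $v=-\lambda f$, we have $0\in\Sigma$, $\kappa(0)=\kappa$, $L(0)=\log\lambda+O(1)$, and
\[
I(0,t)=\Big(\frac t{2\kappa}-\beta\Big)_+\qquad\text{for all }0<t<L(0).
\]
\end{thm}

\begin{thm}\label{thm:typical}
Let $E\in\Sigma$ and $L(E)>0$. Suppose that for some $c,\alpha>0$,
\begin{equation}\label{eq:nonres}
\|\cN(E)-k\omega\|_\T\ge c(1+|k|)^{-\alpha}\qquad\text{for all }k\in\Z.
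\end{equation}
Then \eqref{eq:main} holds at $E$ with $2\kappa(E)-1$ in place of $2\kappa$. In particular, if $\kappa(E)=1$, then
\[
I(E,t)=(t-\beta)_+\qquad\text{for all }0<t<L(E).
\]
If $\kappa(E)=1$ and $\beta=0$, then $\lim_{n\to\infty}\frac1n\log\mes\cB_n(E,t)=-t$ for these $t$.
\end{thm}

Condition \eqref{eq:nonres} holds for $d\cN$-almost every $E$, by the Borel--Cantelli lemma and the continuity of $\cN$. For $v=2\lambda\cos2\pi x$ with $\lambda>1$, one has $L=\log\lambda$ and $\kappa=1$ on $\Sigma$ \cite{BJ,A}. This gives the following.

\begin{cor}
For the almost Mathieu operator with $\lambda>1$ and any irrational frequency, $I(E,t)=(t-\beta)_+$ for $d\cN$-almost every $E$ and all $0<t<\log\lambda$.
\end{cor}

\begin{rmk}
Take $t=L/20$ as in \eqref{eq:HZ}. The best possible hypothesis in terms of $\kappa$ and $L$ is then $\beta<L/(40\kappa)$, and the best possible rate is $L/(40\kappa)-\beta$. On the spectrum, exponential decay always fails if $\beta\ge L/20>0$. By convexity in $y$, both $\kappa(E)$ and $L(E)$ are bounded in terms of $v$ and $\rho$ for $|E|\le2+\|v\|_\infty$. Thus Theorem \ref{thm:upper} implies \eqref{eq:HZ}. Compared with \eqref{eq:HS}, it replaces $\delta^4$ by the optimal linear rate.
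\end{rmk}

\begin{rmk}
We do not compute $I(E,t)$ at every individual energy. Also, $n_0$ comes from a compactness argument and is not explicit.
\end{rmk}

To prove Theorem \ref{thm:upper}, we restrict the transfer matrices to exponentially small discs and rescale. The limit is a path in a real tree, and a large deviation becomes a loss of distance along this path. Jensen's formula bounds the loss on average, and the geometry of the tree turns this into a bound on a single interval.

Several ingredients have earlier sources. The identification of the Riesz mass with $2\kappa$ is due to Han and Schlag \cite{HS1,HS2}. Passing from a global to a local count by spreading zeros along an orbit is an idea of Goldstein and Schlag \cite{GS2}. Trees arise as limits of hyperbolic space in \cite{Be,P}, and the Avalanche Principle is related to negative curvature in \cite{OR}. Ye and You \cite{YY} tune the coefficients of a trigonometric polynomial to preserve a zero of order $2\kappa$, in order to study $\cN$ at Diophantine frequencies. Theorem \ref{thm:sharp} uses potentials of the same kind. In place of their duality and KAM argument, we give a direct construction that works whenever $\beta<\infty$.

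Section \ref{sec:lemmas} collects the lemmas. Section \ref{sec:LDT} derives Theorems \ref{thm:upper} and \ref{thm:lower} from them, and Section \ref{sec:proofs} proves the lemmas. Theorems \ref{thm:sharp} and \ref{thm:typical} are proved in Section \ref{sec:opt}.

\section{Useful lemmas}\label{sec:lemmas}
We often omit $E$ from the notation. For integers $a\le b$ put $M_{a,b}(z)=M_{b-a}(z+a\omega)$ and $M_{b,a}=M_{a,b}^{-1}$. Then $M_{b,c}M_{a,b}=M_{a,c}$ and $\|M_{a,b}\|=\|M_{b,a}\|\ge1$. Discs $\D(x,r)$ are taken in $\C/\Z$. Recall that
\begin{equation}\label{eq:cf}
\frac1{2q_{k+1}}<\|q_k\omega\|_\T=\min_{0<j<q_{k+1}}\|j\omega\|_\T<\frac1{q_{k+1}}.
\end{equation}
We use the following known facts.
\begin{enumerate}
\item[(F1)] $L(E,y)$ is jointly continuous \cite{BJ,AJS}. For some $y_0=y_0(E)>0$, it equals $L(E)+2\pi\kappa(E)|y|$ when $|y|\le y_0$ \cite{A}.
\item[(F2)] Given $(E,y)$ and $\eps>0$, there is $C$ such that $\log\|M_n(E';x+iy')\|\le(L(E,y)+\eps)n+C$ for all $n$, all $x$, and all $(E',y')$ near $(E,y)$. This is the uniform bound of \cite{F} at one large scale, combined with submultiplicativity.
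\item[(F3)] If $E\in\Sigma$, there are $x_0\in\T$ and a unit vector $\xi\in\R^2$ with $\|M_{0,j}(x_0)\xi\|\le1$ for all $j\in\Z$. If $E\notin\Sigma$, the cocycle is uniformly hyperbolic and $\kappa(E)=0$. See \cite{J,DF,A}.
\item[(F4)] Identify the real projective line with $\R/\Z$. The action of $A(E;x)$ has a lift $\R\to\R$ that is continuous in $x\in\T$. Its mean displacement along orbits is $\pm\cN(E)$ modulo $1$, the sign depending only on the orientation \cite{DS,DF}.
\end{enumerate}
By (F2) and Cauchy's estimate, as $n\to\infty$ and $\Im z,\Im z'\to0$,
\begin{equation}\label{eq:lip}
\|M_n(z)-M_n(z')\|\le\|z-z'\|_\T\,e^{(L+o(1))n}.
\end{equation}

\subsection{Riesz mass along an orbit}
Let $U_N=\log\|M_N\|$. This function is nonnegative and subharmonic, with Riesz measure $\mu_N=\frac1{2\pi}\Delta U_N$. We write $U_N(x,r)$ for its mean on the circle $|z-x|=r$. The first lemma is a version of the mass bound in \cite{HS2}.

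\begin{lm}\label{lm:mass}
Let $N\to\infty$ while the energy tends to $E$. For each fixed small $\delta>0$,
\[
\mu_N\{|\Im z|\le\delta\}=2\kappa(E)N+o(N),\qquad \inf_{x\in\T}U_N(x,\delta)\ge L(E)N-o(N).
\]
\end{lm}

Let $\cM(R,r)$ be the largest number of points $j\omega$, $0\le j<R$, in an open arc of length $2r$.

\begin{lm}\label{lm:jensen}
For every denominator $q$ we have $\cM(R,r)\le\lceil R/q\rceil(1+4qr)$. If $J$ consists of $R$ consecutive integers, $x\in\T$ and $0<r_1<r_2\le\delta$, then
\begin{equation}\label{eq:jensen}
\sum_{j\in J}\big[U_N(x+j\omega,r_2)-U_N(x+j\omega,r_1)\big]
\le\mu_N\Big(\bigcup_{j\in J}\D(x+j\omega,r_2)\Big)\int_{r_1}^{r_2}\cM(R,r)\frac{dr}r .
\end{equation}
\end{lm}

\subsection{Paths in trees}
A pseudometric $D$ satisfies the \emph{four-point condition} if, for all $a,b,c,e$,
\begin{equation}\label{eq:four}
D(a,b)+D(c,e)\le\max\big(D(a,c)+D(b,e),\ D(a,e)+D(b,c)\big).
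\end{equation}

\begin{lm}\label{lm:tree}
Let $D$ be a pseudometric on $\R$ satisfying \eqref{eq:four} and $D(a,b)\le L|a-b|$. Put $d(a,b)=L(b-a)-D(a,b)$ for $a\le b$, and
\[
\Gamma(u,w)=d(-u,w)-d(-u,0)-d(1,w).
\]
\begin{enumerate}
\item[(a)] If $\tau<L$ and $d(a,b)\le\tau(b-a)$ for all $a<b$, then $\Gamma(u,w)\le\tau$ for $u,w\ge1$.
\item[(b)] Suppose $\theta>0$, $\tau<L\theta$, $D(a+\theta,b+\theta)=D(a,b)$ and $d(a,a+m\theta)\le m\tau$ for all $a,b\in\R$ and $m\in\N$. Then $\Gamma(u,w)\le\tau(1+1/\theta)$ for all large $u,w$.
\end{enumerate}
\end{lm}

\subsection{Three sources of small transfer matrices}
Let $\angle(\xi,\xi')$ denote the sine of the angle between two lines in $\R^2$. It is a metric on the projective line. The next lemma is a finite version of the argument behind Yoccoz's criterion for uniform hyperbolicity \cite{Y}.

\begin{lm}\label{lm:cancel}
Let $x\in\T$, $N\ge1$ and $S>0$. Suppose that unit vectors $\xi_\pm$ satisfy $\angle(\xi_+,\xi_-)\le e^{-2S}$ and $\|M_{0,\pm N}(x)\xi_\pm\|\le1$. Then there are integers $-N\le a\le0\le b\le N$ for which one of the following holds, with $C=C(v,E)$:
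\begin{enumerate}
\item[(i)] $(a,b)$ is $(0,N)$ or $(-N,0)$, and $\|M_{a,b}(x)\|\le e^{2S}$;
\item[(ii)] $\|M_{a,0}(x)\|,\|M_{0,b}(x)\|\in[e^S,Ce^S]$, and $\|M_{a,b}(x)\|\le CN$.
\end{enumerate}
\end{lm}

The second source is near-periodicity, which we use in the spirit of Gordon \cite{Go}.

\begin{lm}\label{lm:gordon}
Let $E\in\Sigma$, let $x_0$ be as in {\rm(F3)}, and let $0\le\gamma\le\beta$ with $\gamma<L$. Along a sequence of denominators $q\to\infty$,
\[
\log\|M_{a,b}(z)\|\le(L-\gamma+o(1))(b-a)+Cq
\]
uniformly for $-q^3\le a\le b\le q^3$ and $|z-x_0|\le e^{-Lq}$.
\end{lm}

The third is topological. Under \eqref{eq:nonres}, the deviations cannot all occur near a single orbit.

\begin{lm}\label{lm:second}
Assume $L>0$ and \eqref{eq:nonres}, and put $\alpha'=5\alpha+4$. For all large $\ell$ and every $x\in\T$, there are $x'\in\T$ and $\ell'\in[\ell,3\ell]$ such that
\[
u_{\ell'}(x')\le\tfrac9{10}L,\qquad \|x'-x-j\omega\|_\T\ge\ell^{-\alpha'}\quad\text{for }|j|\le\ell^2 .
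\]
\end{lm}

\section{Large deviation estimates}\label{sec:LDT}

\subsection{Preparation}\label{sec:prep}
Fix a sequence of integers $n\to\infty$ with $\beta_n\to\gamma<\infty$, together with energies $E_n\to E$ and phases $x_n\in\T$. Write $L=L(E)$. We pass to subsequences freely. For $s>0$ and $a,b\in\R$ define
\[
D_s(a,b)=\lim_{n}\frac1n\int_0^1\log\big\|M_{\lfloor an\rfloor,\lfloor bn\rfloor}(E_n;x_n+e^{-sn+2\pi i\phi})\big\|\,d\phi .
\]
The functions under the limit are locally bounded. They are convex and nonincreasing in $s$, and uniformly Lipschitz in $a,b$ up to $O(1/n)$. So the limit exists locally uniformly along a subsequence. Each $D_s$ is a pseudometric, and $D_s(a,b)\le L|a-b|$ by (F2).

For a nonnegative subharmonic function $U$ and $r'>2r$, the Poisson formula gives
\[
\sup_{\D(x,2r)}U\le\frac{r'+2r}{r'-2r}\,U(x,r').
\]
Take $r=e^{-sn}$ and $r'=e^{-s'n}$, and let $s'\uparrow s$ after $n\to\infty$. This shows that \emph{the limit $D_s(a,b)$ is unchanged if the mean is replaced by the supremum over $\D(x_n,2e^{-sn})$}. Consequently the integrand, divided by $n$, converges to the constant $D_s(a,b)$ in $L^1(d\phi)$.

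Now let $SL(2,\C)$ act on hyperbolic $3$-space, with base point $o$ fixed by $SU(2)$. The distance between $M_{0,a}^{-1}o$ and $M_{0,b}^{-1}o$ is $2\log\|M_{a,b}\|$. This space is Gromov hyperbolic, that is, it satisfies \eqref{eq:four} up to an additive constant. By the $L^1$ convergence, $D_s$ satisfies \eqref{eq:four} exactly. So does $D_0:=\lim_{s\downarrow0}D_s$.

For $a\le b$ put $d_s(a,b)=L(b-a)-D_s(a,b)$. This is nonnegative, and it is concave and nondecreasing in $s$. In particular $d_s/s$ is nonincreasing. It is also superadditive: $d_s(a,c)\ge d_s(a,b)+d_s(b,c)$ for $a\le b\le c$. Hence it is monotone in the interval $[a,b]$.

By \eqref{eq:cf}, we may assume that one of two cases holds.
\begin{enumerate}
\item[(N)] For every $K$, $\min_{0<j\le Kn}\|j\omega\|_\T=e^{-o(n)}$. In this case put $\theta=\sigma=0$.
\item[(R)] There are denominators $q=q(n)$ with $q/n\to\theta<\infty$ and $-\frac1n\log\|q\omega\|_\T\to\sigma\in(0,\infty]$.
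\end{enumerate}
In case (R) the denominator following $q$ is exponentially large in $n$. Thus $\|j\omega\|_\T\ge\|q\omega\|_\T$ for $0<j\le Kn$. If $\theta<1$, then $q$ is the denominator that defines $\beta_n$. Since $\gamma<\infty$, it follows that
\begin{equation}\label{eq:sigma}
\theta>0\quad\text{and}\quad\sigma=\gamma\theta\qquad\text{in case (R) with }\theta<1.
\end{equation}

\begin{prop}\label{prop:avg}
With $\nu=2\kappa(E)$, the following hold for every $l>0$.
\begin{enumerate}
\item[(a)] $\int_\R(d_s-d_\sigma)(u,u+l)\,du\le(\nu l+2\theta)(s-\sigma)$ for $s>\sigma$.
\item[(b)] In case {\rm(R)}, $\int_0^\theta d_s(u,u+l)\,du\le(\nu l+2\theta)s$ for $s>0$.
\item[(c)] In case {\rm(N)}, $d_0(a,a+l)\le\nu\gamma l$ for all $a$.
\end{enumerate}
\end{prop}

The terms $2\theta$ are not needed here. They leave room for Section \ref{sec:typical}.

\begin{proof}
We apply \eqref{eq:jensen} with $x=x_n$, $N=\lfloor ln\rfloor$ and $r_1=e^{-sn}$, and divide by $n^2$. The left side is then a Riemann sum. By Lemma \ref{lm:mass}, the mass on the right is at most $(\nu l+o(1))n$.

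(a) Take $J=[-Kn,Kn]\cap\Z$ and $r_2=e^{-s'n}$, where $\sigma<s'<s$. Then $\cM=1$ on the range of integration, so
\[
\int_{-K}^K(d_s-d_{s'})(u,u+l)\,du\le\nu l(s-s').
\]
Let $K\to\infty$ and $s'\downarrow\sigma$.

In (b) and (c) we take $r_2=\delta$, use $U_N(\cdot,\delta)\ge LN-o(N)$, and let $\delta\to0$ after $n\to\infty$.

(b) Take $J=[0,q)\cap\Z$. The integral in \eqref{eq:jensen} is at most $sn+4q\delta$, which gives the claim.

(c) Let $q_k\le n<q_{k+1}$. Let $J$ consist of $R=\lfloor\eps n\rfloor$ integers starting at $\lfloor an\rfloor$, with $\eps$ small. If $q_k/n$ is bounded below, then $R\le q_k$ and the integral is at most $sn+4n\delta$. Otherwise we may assume $q_k=o(n)$. Put $r_*=n/(q_kq_{k+1})$, and bound $\cM$ using $q_{k+1}$ for $r\le r_*$ and $q_k$ for $r>r_*$. The integral is at most
\[
sn+\frac{4n}{q_k}+\Big\lceil\frac R{q_k}\Big\rceil\big(q_k\beta_n+\log q_k+4q_k\delta\big)=n\big(s+\eps\gamma+4\eps\delta+o(1)\big).
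\]
In both cases $\int_a^{a+\eps}d_s(u,u+l)\,du\le\nu l(s+\eps\gamma)$. Let $s\to0$, divide by $\eps$, and let $\eps\to0$.
\end{proof}

\begin{prop}\label{prop:point}
If {\rm(a)--(c)} hold with some $\nu\ge0$, then $d_s(0,1)\le\nu(s+\gamma)$ for all $s>0$.
\end{prop}

\begin{proof}
Consider first case (R) with $s<\sigma$. Translation by $\pm q\omega$ moves the circle $|z-x_n|=e^{-sn}$ into $\D(x_n,2e^{-sn})$. Hence $D_s(a+\theta,b+\theta)=D_s(a,b)$. An interval of length $l$ contains at least $l/(m\theta)-2$ translates of $[a,a+m\theta]$ by multiples of $m\theta$. Using superadditivity in (b) and letting $l\to\infty$, we obtain
\begin{equation}\label{eq:period}
d_s(a,a+m\theta)\le\nu sm .
\end{equation}
If $\sigma<\infty$, periodicity and \eqref{eq:period} extend to $s=\sigma$ by continuity.

If $\theta\ge1$, then \eqref{eq:period} gives $d_s(0,1)\le\nu s$ for small $s$. This extends to all $s$ because $d_s/s$ is nonincreasing. If $\theta<1$ and $s\le\sigma$, then \eqref{eq:period} and \eqref{eq:sigma} give $d_s(0,1)\le\nu s(1+1/\theta)\le\nu(s+\gamma)$.

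It remains to treat $s>\sigma$, either in case (N) or in case (R) with $\theta<1$. Since $d_s(0,1)\le L$, we may assume $\nu\gamma<L$. Apply Lemma \ref{lm:tree} to $D_\sigma$, using part (a) with $\tau=\nu\gamma$ in case (N) and part (b) with $\tau=\nu\sigma$ in case (R). In both cases there is $u_0$ such that $\Gamma(u,w)\le\nu(\sigma+\gamma)$ for $u,w\ge u_0$. Since $d_s\ge d_\sigma$,
\[
d_s(0,1)\le d_s(-u,w)-d_s(-u,0)-d_s(1,w)\le(d_s-d_\sigma)(-u,w)+\nu(\sigma+\gamma).
\]
Put $w=l-u$, average over $u_0\le u\le l-u_0$, and let $l\to\infty$. By (a),
\[
d_s(0,1)\le\nu(s-\sigma)+\nu(\sigma+\gamma)=\nu(s+\gamma).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:upper}
Suppose \eqref{eq:main} fails for $E_n,t_n$ along a sequence $n\to\infty$, and write $\cB_n=\cB_n(E_n,t_n)$. These sets are nonempty, so $t_n$ is bounded. Their measure is at most $1$, so $t_n>2\kappa(\beta_n+\eps)$. We may therefore assume $E_n\to E\in\mathcal E$, $t_n\to t$ and $\beta_n\to\gamma<\infty$. Put
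\[
s=\frac t{2\kappa}-\gamma-\frac\eps2>0,\qquad r=e^{-sn}.
\]
Then $\mes\cB_n\ge re^{\eps n/4}$ for large $n$. By (F1) and (F2), $L_n(E_n)\to L$ and $\sup_\T u_n\le L+o(1)$. Hence $u_n\le L-t+o(1)$ on $\cB_n$. Jensen's formula and Lemma \ref{lm:mass} give
\[
\int_\T\big(U_n(x,r)-U_n(x)\big)dx=\iint\log^+\frac r{\|x-z\|_\T}\,dx\,d\mu_n(z)\le Crn .
\]
The integrand on the left is nonnegative. So for large $n$ there is $x_n\in\cB_n$ with $U_n(x_n,r)\le U_n(x_n)+1$. For these phases $d_s(0,1)\ge t$. On the other hand, Propositions \ref{prop:avg} and \ref{prop:point} give $d_s(0,1)\le2\kappa(s+\gamma)=t-\kappa\eps$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
The first inequality follows from Theorem \ref{thm:upper}. For the second, apply Lemma \ref{lm:gordon} with $\gamma=\min(\beta,t)$. Then apply Lemma \ref{lm:cancel} at $x_0$ with $\xi_\pm=\xi$, $S=q^2$ and $N=q^3$. In either alternative, $n=b-a$ is at least $cq^2$ and $\|M_{a,b}(x_0)\|=e^{o(n)}$.

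Fix $\eps>0$. Cauchy's estimate on $\D(x_0,e^{-Lq})$ shows that, for $|x-x_0|\le e^{-(t-\gamma+\eps)n}$,
\[
\|M_{a,b}(x)\|\le e^{o(n)}+|x-x_0|\,e^{(L-\gamma+o(1))n}\le e^{o(n)}+e^{(L-t-\eps+o(1))n}.
\]
Since $L_n\ge L>t$, all these points satisfy $x+a\omega\in\cB_n(E,t)$ when $q$ is large. Hence $I(E,t)\le t-\gamma+\eps=(t-\beta)_++\eps$. \qed

\section{The proofs of the lemmas}\label{sec:proofs}

\subsection{Proofs of Lemmas \ref{lm:mass} and \ref{lm:jensen}}
The functions $U_N/N$ are uniformly bounded. By (F2), their upper limit on the line $\Im z=y$ is at most $L(E,y)$. By subadditivity and (F1), their mean on this line is at least $L(E,y)-o(1)$. So they converge to $L+2\pi\kappa(E)|y|$ in $L^1(\{|y|<y_0\})$. Taking Laplacians, we find that $\mu_N/N$ converges weakly in this strip to $2\kappa(E)$ times Lebesgue measure on $\T$. This gives the first claim of Lemma \ref{lm:mass}. The second follows from the $L^1$ convergence, because the mean of a subharmonic function on a circle is at least its mean on the enclosed disc.

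By \eqref{eq:cf}, any $q$ consecutive points of an orbit are $1/(2q)$-separated. This gives the bound for $\cM$. By Jensen's formula, the left side of \eqref{eq:jensen} equals $\int_{r_1}^{r_2}\sum_{j\in J}\mu_N(\D(x+j\omega,r))\,dr/r$. Each point lies in at most $\cM(R,r)$ of these discs, and \eqref{eq:jensen} follows. \qed

\subsection{Proof of Lemma \ref{lm:tree}}
A metric space satisfying \eqref{eq:four} embeds isometrically in a real tree. In a real tree every arc is a geodesic segment. Moreover, for two disjoint closed connected sets there is a point lying on every segment that joins them. See \cite[Chapter 2]{C}. Thus $D(a,b)=\operatorname{dist}(g(a),g(b))$ for a continuous path $g$ in a real tree.

(a) Here $g$ is injective, so $D$ and $d$ are additive on adjacent intervals. Hence $\Gamma(u,w)=d(0,1)\le\tau$.

(b) Put $h_0=L\theta-\tau>0$. We have
\begin{equation}\label{eq:growth}
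D(a,b)\ge h_0\lfloor|a-b|/\theta\rfloor-L\theta.
\end{equation}
Given $K$, the closed connected sets $g((-\infty,-u_0])$ and $g([-K,\infty))$ are therefore disjoint for large $u_0$. So for $a,b\ge-K$, the difference $D(-u,a)-D(-u,b)$ does not depend on $u\ge u_0$. The same applies at the other end. Consequently
\[
G(a,b)=D(-u,a)+D(b,w)-D(-u,w)
\]
is independent of $u,w$ once they are large, and $G(a+\theta,b+\theta)=G(a,b)$.

The difference $G(a+\theta,b)-G(a,b)$ depends only on $a$, and $G(a,b)-G(a,b+\theta)$ depends only on $b$. By periodicity both equal one constant $h$. Since $D(-u-\theta,a)=D(-u,a)+h$ for all large $u$, \eqref{eq:growth} gives $h\ge h_0$. Applying \eqref{eq:four} to $-u,a,b,w$, we also obtain
\begin{equation}\label{eq:G}
G(a,b)\le\max\big(D(a,b),G(b,a)\big)\qquad\text{for all }a,b.
\end{equation}

We claim that $G(a,b)\le\tau-h_0(b-a)/\theta$ for $a\le b$. As $h\ge h_0$, it suffices to treat $b=a+\zeta\theta$ with $0\le\zeta\le1$. Put $X=G(a,b)$ and $Y=G(b,a)$. Then \eqref{eq:G} for the pair $(a+\theta,b)$ gives
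\[
X+h\le\max\big(L\theta(1-\zeta),\,Y-h\big).
\]
If the first term is the maximum, then $X\le\tau-L\theta\zeta\le\tau-h_0\zeta$. Otherwise $Y\ge X+2h>X$, and \eqref{eq:G} for $(b,a)$ gives $Y\le L\theta\zeta$. Then $X\le(h_0+\tau)\zeta-2h_0\le\tau-h_0\zeta$. This proves the claim. Finally, for large $u,w$,
\[
\Gamma(u,w)=L+G(0,1)\le L+\tau-h_0/\theta=\tau(1+1/\theta).
\]
This completes the proof. \qed

\subsection{Proof of Lemma \ref{lm:cancel}}
For $X\in SL(2,\R)$ with $\|X\|>1$, let $e(X)$ be its most contracted direction. The singular value decomposition gives, for unit vectors $\xi$,
\begin{gather}
\angle(\xi,e(X))\le\|X\xi\|/\|X\|,\label{eq:svd1}\\
\|XY^{-1}\|\le1+\frac{\|X\|}{\|Y\|}+\frac{\|Y\|}{\|X\|}+\|X\|\|Y\|\,\angle(e(X),e(Y)).\label{eq:svd2}
\end{gather}
Suppose (i) fails, so that $\|M_{0,\pm N}\|>e^{2S}$. Let $b\ge1$ be minimal with $\|M_{0,j}\|\ge e^S$ for all $b\le j\le N$. Then $\|M_{0,b}\|\le Ce^S$. Write $e_j=e(M_{0,j})$. By \eqref{eq:svd1}, $\angle(\xi_+,e_N)\le e^{-2S}$ and $\angle(e_j,e_{j+1})\le Ce^{-2S}$ for $b\le j<N$. Choose $a\le-1$ symmetrically. Then $\angle(e_a,e_b)\le CNe^{-2S}$, and \eqref{eq:svd2} gives (ii). \qed

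\subsection{Proof of Lemma \ref{lm:gordon}}
For $\gamma=0$ the claim follows from (F2). Otherwise choose denominators with $\|q\omega\|_\T\le e^{-(\gamma-o(1))q}$, and put $X=M_q(x_0)$. By \eqref{eq:lip}, all the matrices $Y=M_q(z+jq\omega)$ with $|j|\le q^2+1$ and $|z-x_0|\le e^{-Lq}$ satisfy
\[
\|Y-X\|\le\Delta,\qquad \Delta=e^{(L-\gamma+o(1))q}\ge2 .
\]
Inversion is an isometry of $SL(2,\C)$ in the operator norm, so $\|X^{-1}-M_{0,-q}(x_0)\|\le\Delta$. The identity $(\operatorname{tr}X)\xi=X\xi+X^{-1}\xi$ and (F3) now give $|\operatorname{tr}X|\le2+\Delta$. Hence the eigenvalues of $X$ have modulus at most $3\Delta$.

Choose a unitary basis in which $X$ is upper triangular, with corner entry $X_{12}$. Then
\[
|Y_{11}|,|Y_{22}|\le4\Delta,\qquad |Y_{21}|\le\Delta,\qquad |Y_{12}-X_{12}|\le\Delta.
\]
If $|X_{12}|\le2\Delta$, all entries of $Y$ are $O(\Delta)$. Otherwise $\det Y=1$ gives $|Y_{21}|\le34\Delta^2/|X_{12}|$, and all entries become $O(\Delta)$ after conjugation by $\operatorname{diag}(1,|X_{12}|/\Delta)$. This conjugation does not depend on $Y$. So a product of $m$ such matrices has norm at most $e^{Cq}(C\Delta)^m$. The two incomplete blocks of $M_{a,b}$ cost another factor $e^{Cq}$. \qed

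\subsection{Proof of Lemma \ref{lm:second}}
Suppose the conclusion fails for some $x$ and some large $\ell$, and put $\eps=\ell^{-\alpha'}$. Let $\cG$ be the set of $x'\in\T$ at distance at least $\eps$ from $\{x+j\omega:|j|\le2\ell^2\}$. Define $\cG'$ in the same way with $3\ell^2$. Fix $p\in\{\ell,\ell+1\}$. For $x'\in\cG$, our assumption and (F2) give
\[
e^{0.9Lp}\le\|M_{0,\pm p}(x')\|\le e^{1.01Lp},\qquad\|M_{-p,p}(x')\|\ge e^{1.8Lp}.
\]
Put $e_\pm(x')=e(M_{0,\pm p}(x'))$. By \eqref{eq:svd2}, $\angle(e_+,e_-)\ge e^{-0.3Lp}$ on $\cG$. Note that $e_-(x'+p\omega)=e(M_p(x')^{-1})$. Let $\eta=e^{-Lp}$, and apply \eqref{eq:svd1} first to $M_p(x')$ and then to its inverse. It follows that $M_p(x')$ maps the $\eta$-neighborhood of $e_-(x')$ to within $Ce^{-1.5Lp}<\eta$ of $e_-(x'+p\omega)$.

Next we bound the winding of $e_-$. Let $Q=M_{0,-p}^TM_{0,-p}$ and $W=Q_{11}-Q_{22}$. On $\cG$ we have $W\le-1$ where $e_-$ is horizontal, and $W\ge1$ where it is vertical. The function $W$ is holomorphic and bounded by $e^{C\ell}$ in the strip. By Jensen's formula, either $|W|<1$ on $\T$, or $W$ has at most $C\ell$ zeros on $\T$. In both cases $e_-$ has a continuous lift $\varphi:\cG\to\R$ with $|\varphi|\le C\ell$. Put $\varphi=0$ outside $\cG$.

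Let $\Phi_{x'}$ be the lift of $M_p(x')$ obtained from (F4). Let $g(x')$ be an integer nearest to $\Phi_{x'}(\varphi(x'))-\varphi(x'+p\omega)$. Then $|g|\le C\ell$, and $g$ is constant on each component of $\cG'$. With $\chi$ the indicator function of $\T\setminus\cG'$, we have
\[
\Phi_{x'}(\varphi(x')+\eta)\le\varphi(x'+p\omega)+\eta+g(x')+2\chi(x').
\]
The reverse inequality holds with $-\eta$ and $-2\chi$. The lifts are increasing and commute with integer translations, so these inequalities can be iterated. By the ergodic theorem and (F4), $\int g$ is within $2\int\chi\le C\ell^2\eps$ of $\pm p\,\cN(E)$ modulo $1$.

The points $x+j\omega$, $|j|\le3\ell^2$, cut $\T$ into $O(\ell^2)$ arcs. Each arc contains at most one component of $\cG'$, and its length is congruent modulo $1$ to some $k\omega$ with $|k|\le6\ell^2$. Evaluating $\int g$ arc by arc, we find an integer $k_p$ with
\[
|k_p|\le C\ell^5,\qquad\|p\,\cN(E)-k_p\omega\|_\T\le C\ell^3\eps .
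\]
Subtracting the cases $p=\ell+1$ and $p=\ell$ gives $\|\cN(E)-k\omega\|_\T\le C\ell^{-5\alpha-1}$ for some $|k|\le C\ell^5$. For large $\ell$ this contradicts \eqref{eq:nonres}. \qed

\section{Optimality of the two rates}\label{sec:opt}

\subsection{Construction of the potential}
Fix $\omega$ with $\beta<\infty$ and an integer $\kappa\ge1$. In this subsection and the next, constants $C$ do not depend on $\lambda$. For $q_k\le n<q_{k+1}$, \eqref{eq:cf} and Lemma \ref{lm:jensen} give
\[
\sum_{j=1}^n\log\frac1{\|j\omega\|_\T}\le\int_{1/(2q_{k+1})}^1\Big\lceil\frac n{q_k}\Big\rceil(1+4q_kr)\frac{dr}r\le Cn .
\]
So there is $B>1$ such that
\begin{equation}\label{eq:B}
\prod_{j=1}^n\big(\tfrac14\|j\omega\|_\T\big)^{2\kappa}\ge B^{-n}\qquad\text{for all }n\ge1.
\end{equation}
In particular, the last factor alone is at least $B^{-n}$. Put $\Lambda=\lambda/B$ and $\eta=B^3/\lambda$, with $\lambda$ large.

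For $E=0$ and $v=-\lambda f$, the equation reads $\phi_{j+1}+\phi_{j-1}=\lambda f(z+j\omega)\phi_j$. Let $P_{k,l}=-P_{l,k}$ be the value at $l$ of the solution with $\phi_k=0$ and $\phi_{k+1}=1$. For $k<l$ this is the Dirichlet determinant on the sites strictly between $k$ and $l$. Every solution satisfies the Wronskian identity
\begin{equation}\label{eq:pl}
P_{k,l}\phi_j=P_{k,j}\phi_l+P_{j,l}\phi_k .
\end{equation}
For $k<j<l$ define
\[
m_j(l)=\frac{P_{j+1,l}}{P_{j,l}},\qquad m_j(k)=\frac{P_{k,j-1}}{P_{k,j}},\qquad\Pi(k,j,l)=\frac{P_{k,l}}{P_{k,j}P_{j,l}} .
\]
Expanding the determinant along row $j$, and applying \eqref{eq:pl} to $\phi=P_{k+1,\cdot}$, we get
\begin{equation}\label{eq:schur}
\Pi(k,j,l)=\lambda f(z+j\omega)-m_j(k)-m_j(l),\qquad m_k(l)=m_k(j)+\frac1{P_{k,j}^2\,\Pi(k,j,l)} .
\end{equation}

Write $|j|_z=\|z+j\omega\|_\T$. The \emph{level} of a pair $k<l$ is $\min_{k<j<l}|j|_z$, and a minimizing $j$ is a \emph{center}. If $l=k+1$, the level is infinite. The pair is \emph{admissible} if $|k|_z$ and $|l|_z$ are at most three times its level. Splitting an admissible pair at a center gives two admissible pairs of no smaller level. By recursion on $l-k$, we call an admissible pair \emph{regular} if, for each center $j$, the pairs $(k,j)$ and $(j,l)$ are regular and
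\[
|\Pi(k,j,l)|\ge\lambda|j|_z^{2\kappa}.
\]
In particular $(k,k+1)$ is regular. Every site $i$ inside an admissible pair satisfies $|i|_z\ge\frac14\|(i-k)\omega\|_\T$. Hence, by \eqref{eq:B}, a regular pair with center $j$ satisfies
\begin{equation}\label{eq:P}
|P_{k,l}|\ge\prod_{k<i<l}\lambda|i|_z^{2\kappa}\ge\Lambda^{l-k-1},\qquad|P_{k,j}\,\Pi(k,j,l)|\ge\Lambda^{j-k}.
\end{equation}

\begin{lm}\label{lm:m}
If $(k,l)$ and $(k,l')$ are regular and $l\le l'$, then
\[
|m_k(l')-m_k(l)|\le\sum_{i=l}^{l'-1}\Lambda^{k-i}\le2\Lambda^{k-l}.
\]
The reflected statement holds for pairs with a common right endpoint.
\end{lm}

\begin{proof}
We use induction on $l'-k$. Assume $l<l'$, and let $j$ be a center of $(k,l')$. If $j\ge l$, then \eqref{eq:schur} and \eqref{eq:P} give $|m_k(l')-m_k(j)|\le\Lambda^{k-j}$. We then apply the induction hypothesis to $(k,l)$ and $(k,j)$. If $j<l$, then $j$ is also a center of $(k,l)$, and
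\[
|m_k(l')-m_k(l)|=\frac{|m_j(l')-m_j(l)|}{|P_{k,j}^2\,\Pi(k,j,l)\,\Pi(k,j,l')|}\le\Lambda^{2(k-j)}|m_j(l')-m_j(l)| .
\]
We then apply the induction hypothesis to $(j,l)$ and $(j,l')$.
\end{proof}

Put $r_0=1$ and $r_i=\frac12\|q_{i-1}\omega\|_\T$ for $i\ge1$. Let $F_i(z)=\lambda^{-1}\Pi(-q_i,0,q_i)$, so that $F_0=f$.

\begin{prop}\label{prop:f}
For large $\lambda$ there is a real trigonometric polynomial $f=\sin^{2\kappa}\pi x+O(1/\lambda)$ of degree $\kappa$ such that, for all $i\ge1$ and $|z|\le r_i$,
\begin{equation}\label{eq:f}
|P_{0,q_i}|,\ |P_{-q_i,0}|\ge\Lambda^{q_i-1},\qquad|F_i(z)|\le C|z|^{2\kappa}+e^{-q_i}r_{i+1}^{2\kappa}.
\end{equation}
\end{prop}

\begin{proof}
Let $T$ denote the Taylor polynomial of degree less than $2\kappa$ at $0$. We norm such polynomials by the sum of the moduli of their coefficients. For a real polynomial $p$ of degree less than $2\kappa$, there is a unique real linear combination $g_p$ of the functions $\sin^j\pi z\cos^{2\kappa-j}\pi z$, $0\le j<2\kappa$, with $Tg_p=p$. We take $f=\sin^{2\kappa}\pi z+g_p$ and consider the statement
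\begin{center}
$(H_i)$: for $|\Im z|\le\frac12$, every admissible pair of level at least $r_i$ is regular.
\end{center}
Statement $(H_0)$ is trivial, since $|j|_z<1$ for such $z$.

\emph{Step 1: consequences of $(H_i)$ for $i\ge1$.} Let $|z|\le r_i$. By \eqref{eq:cf}, the pairs $(0,q_i)$ and $(-q_i,0)$ are admissible of level at least $r_i$, so they are regular. The pairs formed with $q_{i-1}$ are regular too. Thus $G_i=F_i-F_{i-1}$ is holomorphic on this disc. By Lemma \ref{lm:m} and \eqref{eq:B},
\[
|G_i|\le\Lambda^{-q_{i-1}}\le\eta^{q_{i-1}}r_i^{4\kappa}.
\]
Cauchy's estimate and the Schwarz lemma give
\begin{equation}\label{eq:Gi}
\|TG_i\|\le\eps_i:=2\kappa\eta^{q_{i-1}}r_i^{2\kappa},\qquad|G_i-TG_i|\le(2\kappa+1)\eta^{q_{i-1}}|z|^{2\kappa}.
\end{equation}
Note that $\eps_{i+1}\le\eps_i/2$.

\emph{Step 2: the induction.} Define successively
\[
\cK_0=\{p:\|p\|\le2\eps_1\},\qquad\cK_i=\{p\in\cK_{i-1}:\|TF_i\|\le2\eps_{i+1}\}.
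\]
We show that $p\in\cK_i$ implies $(H_{i+1})$. This also shows that $\cK_{i+1}$ is well defined and compact. By induction $(H_i)$ holds. Summing \eqref{eq:Gi} and using $|g_p-p|\le C\eta|z|^{2\kappa}$, we get
\begin{equation}\label{eq:Fi}
|F_i(z)-\sin^{2\kappa}\pi z|\le2\eps_{i+1}+C\eta|z|^{2\kappa}\qquad\text{for }|z|\le r_i,
\end{equation}
with $C$ independent of $i$.

Let $(k,l)$ be admissible with level in $[r_{i+1},r_i)$. We prove that it is regular by induction on $l-k$. After a translation, a given center is $0$ and $|z|=\|z\|_\T\in[r_{i+1},r_i)$. The shorter pairs $(k,0)$ and $(0,l)$ are regular. Both $\|l\omega\|_\T$ and $\|q_i\omega\|_\T$ are at most $4|z|$. So Lemma \ref{lm:m} and \eqref{eq:B} give
\[
|m_0(l)-m_0(q_i)|\le2\Lambda^{-\min(l,q_i)}\le2\eta|z|^{2\kappa}.
\]
The same bound holds for $m_0(k)-m_0(-q_i)$. Together with \eqref{eq:Fi}, this yields
\[
|\lambda^{-1}\Pi(k,0,l)-\sin^{2\kappa}\pi z|\le C\eta|z|^{2\kappa}.
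\]
Since $|\sin\pi z|\ge2\|z\|_\T$, the pair is regular when $\eta$ is small.

\emph{Step 3: the choice of $p$.} The map $p\mapsto TG_i$ is real and continuous on $\cK_{i-1}$. Extend it by Tietze's theorem to a continuous map $R_i$ of the whole parameter space, with $\|R_i\|\le\eps_i$. By Brouwer's theorem there is $p\in\cK_0$ with $p+\sum_{i\ge1}R_i(p)=0$. If $p\in\cK_{i-1}$, then
\[
TF_i=p+\sum_{j\le i}R_j(p)=-\sum_{j>i}R_j(p),
\]
so $p\in\cK_i$. Hence $p$ lies in every $\cK_i$. Now \eqref{eq:f} follows from \eqref{eq:P} and \eqref{eq:Fi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Take $f$ from Proposition \ref{prop:f}. Its top Fourier coefficient has modulus $4^{-\kappa}+O(1/\lambda)$. Herman's bound $L\ge\log|\lambda\hat f(\kappa)|$ \cite{He} therefore gives $L=L(0)=\log\lambda+O(1)$. Also $L(0,y)\le2\pi\kappa|y|+O_\lambda(1)$, so $\kappa(0)\le\kappa$ by convexity. Put $L'=L-2\kappa\beta$, which is large when $\lambda$ is large. It suffices to prove
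\begin{equation}\label{eq:goal}
I(0,t)\le\frac t{2\kappa}-\beta\qquad\text{for }2\kappa\beta<t<L.
\end{equation}
Indeed, $I$ is nondecreasing in $t$, so Theorem \ref{thm:upper} then gives the formula for $I$. The same theorem rules out $\kappa(0)<\kappa$, and (F3) then gives $0\in\Sigma$.

Let $i\to\infty$ along a sequence with $(\log q_{i+1})/q_i\to\beta$, and put $q=q_i$ and $N=q_{i+1}$. Take $S=q^2$ if $\beta>0$, and $S=\sqrt N$ if $\beta=0$. In both cases $\log N=o(S)$ and $S=o(N)$. We consider real $x$ with $|x|\le c_\lambda e^{-S/\kappa}$, where $c_\lambda>0$ is small.

We first show that, for each fixed $K$,
\begin{equation}\label{eq:slow}
\log\|M_{a,b}(x)\|\le L'(b-a)+o(S)\qquad\text{for }-KS\le a\le b\le KS.
\end{equation}
For $\beta=0$ this is (F2). Let $\beta>0$. For $|j|\le q^2$, the point $x+jq\omega$ has a representative $z_j$ modulo $1$ with $|z_j|\le e^{-(\beta-o(1))q}\le r_i$. Put $P_j=P_{(j-1)q,jq}$. By \eqref{eq:pl}, every solution satisfies
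\[
\phi_{(j+1)q}=\lambda F_i(z_j)P_{j+1}\,\phi_{jq}-\frac{P_{j+1}}{P_j}\,\phi_{(j-1)q}.
\]
By \eqref{eq:f} and (F2),
\[
|F_i(z_j)|\le e^{-(2\kappa\beta-o(1))q},\qquad e^{(L-C)q}\le|P_j|\le e^{(L+o(1))q}.
\]
For large $\lambda$, the two coefficients of the recurrence are thus bounded by $\Delta$ and $\Delta^2$, where $\Delta=e^{(L'+o(1))q}$. Hence $\max(|\phi_{jq}|,\Delta|\phi_{(j-1)q}|)$ grows by at most a factor $2\Delta$ at each step. Also $|\phi_{jq+1}|\le e^{O_\lambda(q)}(|\phi_{jq}|+|\phi_{(j+1)q}|)$ by \eqref{eq:pl}. As $q=o(S)$, this proves \eqref{eq:slow}.

Next consider the solutions $\phi^+_j=P_{j,N}/P_{0,N}$ and $\phi^-_j=P_{-N,j}/P_{-N,0}$. Their initial vectors $(\phi_1^\pm,\phi_0^\pm)$ are
\[
(m_0(N),1)\qquad\text{and}\qquad(\lambda f(x)-m_0(-N),1).
\]
Since $|x|\le r_{i+1}$, \eqref{eq:f} shows that the determinant of these vectors has modulus $\lambda|F_{i+1}(x)|\le e^{-2S}$. It also shows that their images under $M_{0,N}$ and $M_{0,-N}$, respectively, have norm at most $1$. So Lemma \ref{lm:cancel} applies at each $x$ under consideration. There are $O(N^2)$ possible outcomes. Hence the same $a$, $b$ and alternative occur on a set $X$ with $\mes X\ge e^{-S/\kappa-o(S)}$. Put $\ell=b-a$.

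If $\ell/S\to\infty$ along a subsequence, then $\|M_{a,b}\|=e^{o(\ell)}$ on $X$ and $\mes X=e^{-o(\ell)}$. This gives $I(0,t)=0$, and so \eqref{eq:goal}. Otherwise $\ell=O(S)$, alternative (ii) holds, and \eqref{eq:slow} gives $2S\le L'\ell+o(S)$. Fix $t'\in(t,L)$ and put
\[
n=\Big\lceil\frac{L'\ell}{t'-2\kappa\beta}\Big\rceil\ge\ell.
\]
By (ii) and \eqref{eq:slow}, on $X$ we have
\[
\log\|M_{a,a+n}\|\le L'(n-\ell)+o(n)=(L-t')n+o(n).
\]
Thus $X+a\omega\subset\cB_n(0,t)$. Moreover,
\[
-\log\mes X\le\frac{L'\ell}{2\kappa}+o(n)=\Big(\frac{t'}{2\kappa}-\beta\Big)n+o(n).
\]
Letting $t'\downarrow t$ proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:typical}}\label{sec:typical}
Return to the setting of Section \ref{sec:prep}, with $E_n=E$. Put $\kappa=\kappa(E)$ and $\nu=2\kappa-1$. We show that $d_s(0,1)\le\nu(s+\gamma)$. The argument of Section \ref{sec:upper} then gives the first assertion, and Theorem \ref{thm:lower} gives the second. The point is that the orbit supplied by Lemma \ref{lm:second} takes up at least one of the $2\kappa$ units of Riesz mass.

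\emph{Case 1: {\rm(N)} holds and $\gamma=0$.} Apply Lemma \ref{lm:second} with $\ell=n$ and $x=x_n$. Let $d'_s$ be the limit function formed with the resulting phases $x_n'$. By Proposition \ref{prop:avg}(c), $d_0=d_0'=0$. By \eqref{eq:lip}, $d'_s(0,3)\ge s$ for $s\le L/10$. For each $s'>0$ and $K$, the discs of radius $e^{-s'n}$ about the points $x_n+j\omega$ and $x_n'+j\omega$, $|j|\le Kn$, are eventually pairwise disjoint. Adding the proofs of Proposition \ref{prop:avg}(a) for the two sequences therefore gives
\[
\int_\R(d_s+d_s')(u,u+l)\,du\le2\kappa ls .
\]
Use monotonicity in the interval, and let $l\to\infty$. We obtain
\begin{equation}\label{eq:simple}
d_s(a,b)\le\nu s\qquad\text{for all }a<b,
\end{equation}
first for small $s$, and then for all $s$ by concavity.

\emph{Case 2: either {\rm(R)} holds, or {\rm(N)} holds and $\gamma>0$.} In the latter situation let $q=q_k$, where $q_k\le n<q_{k+1}$. Then $n\|q\omega\|_\T\le e^{-\beta_nq}$, and (N) forces $q=o(n)$. So in both situations $q/n\to\theta$, and $n\|q\omega\|_\T\le e^{-2cq}$ for some $0<c\le L/40$.

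Apply Lemma \ref{lm:second} with $\ell=\lfloor q/3\rfloor$ and $x=x_n$, and put $\delta_n=\frac12q^{-\alpha'}$. The sets
\[
\Omega=\bigcup_{0\le j<q}\D(x_n+j\omega,\delta_n),\qquad\Omega'=\bigcup_{0\le j<q}\D(x'_n+j\omega,\delta_n)
\]
are disjoint. By (F2) and \eqref{eq:lip}, $\|M_q\|\le e^{(L-c+o(1))q}$ on $\D(x'_n,2e^{-cq})$.

Let $N=\lfloor ln\rfloor$, $0\le j<q$ and $|z-x_n'-j\omega|=e^{-cq}$. The product $M_N(z)$ contains at least $N/q-2$ disjoint blocks $M_q$ whose arguments lie in $\D(x'_n,2e^{-cq})$. Hence
\[
U_N(x_n'+j\omega,e^{-cq})\le LN-c(N-2q)+o(n).
\]
Use \eqref{eq:jensen} with $J=[0,q)\cap\Z$ on the two ranges $[e^{-cq},\delta_n]$ and $[\delta_n,\delta]$. With Lemma \ref{lm:mass}, this gives
\[
cq(N-2q)-o(qn)\le\mu_N(\Omega')(cq+4q\delta_n)+CN\big(\log\delta_n^{-1}+4q\delta\big).
\]
As $\delta$ is arbitrary, $\mu_N(\Omega')\ge N-2q-o(n)$. Therefore $\mu_N(\Omega)\le(\nu l+2\theta+o(1))n$.

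Now repeat the proof of Proposition \ref{prop:avg}, splitting the radii at $\delta_n/2$. The discs $\D(x_n+j\omega,\delta_n/2)$ with $|j|\le Kn$ lie in $\Omega$. So the improved mass bound applies to the smaller radii. For $R=O(n)$, the larger radii contribute at most
\[
CN\lceil R/q\rceil\big(\log(2/\delta_n)+4q\delta\big)=n^2\big(O(\delta)+o(1)\big),
\]
which disappears in the limit. Thus (a)--(c) hold with $\nu=2\kappa-1$, and Proposition \ref{prop:point} applies.

\emph{Existence of the limit.} Let $\kappa=1$ and $\beta=0$. Then only Case 1 occurs, and \eqref{eq:simple} holds with $\nu=1$. Take $x_0$ from (F3). We claim that
\begin{equation}\label{eq:reg}
\frac1n\log\|M_{0,\pm n}(x_0)\|\to L .
\end{equation}
Suppose instead that $\|M_{0,n}(x_0)\|\le e^{(L-c)n}$ along a sequence; negative times are treated in the same way. Take $x_n=x_0$ and $0<\eps<c/(2L)$. By (F2) and \eqref{eq:lip}, $d_s(\eps,1)\ge s$ for small $s$. Next apply Lemma \ref{lm:cancel} with $N=\lfloor\eps n\rfloor$ and $S=LN/4$. In either alternative,
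\[
\log\|M_{a,b}(x_0)\|\le L(b-a)-LN/2+o(n).
\]
So \eqref{eq:lip} also gives $d_s(-\eps,\eps)\ge s$ for small $s$. Then $d_s(-\eps,1)\ge2s$, contradicting \eqref{eq:simple}. This proves \eqref{eq:reg}.

Finally, for any large $n$, apply Lemma \ref{lm:cancel} at $x_0$ with $S=Ln/2$ and $N=n^2$. By \eqref{eq:reg}, alternative (ii) holds, and both $b$ and $-a$ equal $n/2+o(n)$. Hence $\|M_n(x_0+a\omega)\|=e^{o(n)}$. By \eqref{eq:lip}, for each $\eps>0$ and all large $n$, the set $\cB_n(E,t)$ contains an interval of length $e^{-(t+\eps)n}$. This matches the upper bound. \qed

\end{document}
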